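\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\complex}{\mathbf C}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title{On the singular loci of dual hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \subseteq \P^n$ be a hypersurface of degree at least three whose dual $X'$ is also a hypersurface. The dimensions of their singular loci add up to at least $n-3$. In \S\S\ref{section.divisors}--\ref{section.pairs} we show that, if neither is smooth, then equality holds only for the cubic surface $x_0^3=x_1x_2x_3$, the Kummer quartics, the Segre cubic and its dual, and the cubic fourfold $x_0x_1x_2=x_3x_4x_5$. It follows that the smooth quadric, this cubic surface and the Kummer quartics are the only self-dual normal surfaces in $\P^3$. The last section determines, for every $n$, the least possible dimension of the singular locus of a self-dual hypersurface other than a quadric.
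\end{abstract}

\maketitle

\section{Introduction} \label{section.introduction}

This paper asks how small the singular loci of a hypersurface and of its dual can be at the same time. We first set up the notation and recall the known examples; the new results are listed in \S\ref{section.summary}. The general theory of projective duality, including the biduality theorem, is explained in~\cite{Tevelev}. We will use~\cite{Piene} for polar varieties, \cite{Fulton} for multiplicities, and~\cite{Dolgachev} for the classical hypersurfaces which appear below.

Lemma~\ref{lemma.polar} is a direct consequence of the classical theory of polar degrees. For self-dual hypersurfaces its conclusion is due to Aluffi~\cite[\S3.2]{Aluffi}, and the proof is the same.

\subsection{} \label{section.notation}
We work over $\complex$. Let $X \subseteq \P^n$ (with $n \ge 2$) be an irreducible hypersurface of degree $d \ge 3$, with reduced equation $F$. Its dual $X'$ is the closure of the set of tangent hyperplanes at smooth points of $X$. Assume that $X'$ is a hypersurface. A prime on a symbol will refer to the corresponding object for $X'$. By biduality the roles of $X$ and $X'$ are symmetric; in particular $d' \ge 3$. We say that $X$ is {\sl self-dual} if it is projectively equivalent to $X'$. Write
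\[ s = \dim \Sing X, \qquad s' = \dim \Sing X', \]
where the empty set has dimension $-1$. If $\Lambda \subseteq \P^n$ is a linear space, then $\Lambda^\perp$ denotes the space of hyperplanes containing it.

The conormal variety in $X \times X'$ is the closure of the graph of either Gauss map. Let $W$ be a projective desingularization of it which is an isomorphism over its smooth locus. The projections
\[ X \stackrel{\pi}{\longleftarrow} W \stackrel{\pi'}{\lra} X' \]
are isomorphisms over the smooth loci of $X$ and $X'$ respectively. Let $H,H'$ denote the pullbacks of the hyperplane classes. Since $\pi'$ is given by the partial derivatives of $F$, these generate the ideal of an effective divisor $Z$ on $W$, with support $\pi^{-1}(\Sing X)$. Thus
\begin{equation} Z \sim (d-1) \, H - H', \qquad Z' \sim (d'-1) \, H' - H. \label{formula.Z} \end{equation}

\subsection{Polar degrees}
For $0 \le i \le n-1$, let $\delta_i = H^{n-1-i} \cdot H'^{\,i}$. These numbers are positive, because $H,H'$ are nef and big. Moreover $\delta_0 = d$ and $\delta_{n-1} = d'$.

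\begin{Lemma} \sl We have
\[ \begin{array}{ll}
\delta_{i+1} = (d-1) \, \delta_i & \text{for $0 \le i \le n-3-s$,} \\
\delta_i = (d'-1) \, \delta_{i+1} & \text{for $s'+1 \le i \le n-2$.}
\end{array} \]
Consequently $s+s' \ge n-3$.
\label{lemma.polar} \end{Lemma}
\demo If $n-2-i > s$, then $Z \cdot H^{n-2-i} \cdot H'^{\,i} = 0$. By~(\ref{formula.Z}) this is the first formula, and the second is its dual. If $s+s' \le n-4$, then both apply to $i = s'+1$. This gives $(d-1)(d'-1)=1$, which is absurd. \qed

\smallskip

If $X$ is smooth, then the lemma forces $s' = n-2$, so that equality holds. We will call the pair $X,X'$ {\sl extremal} if $s+s'=n-3$ and both hypersurfaces are singular.

\subsection{Examples} \label{section.examples}
The following pairs are extremal.
\begin{enumerate}
\item[(i)] The cubic surface $x_0^3 = x_1x_2x_3$ has three singular points. It is self-dual, since its dual is $\xi_0^3 = -27 \, \xi_1\xi_2\xi_3$.
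\item[(ii)] A Kummer quartic, i.e., a quartic surface whose singular locus consists of sixteen nodes, is self-dual (see~\cite[Theorem 10.3.19]{Dolgachev}).
\item[(iii)] The Segre cubic $\sum_{i=0}^5 x_i = \sum_{i=0}^5 x_i^3 = 0$ is a hypersurface in $\P^4$ with ten nodes. Its dual is the Igusa quartic, which is singular along fifteen lines (see~\cite[\S IV.1]{HS}).
\item[(iv)] The Perazzo cubic $x_0x_1x_2 = x_3x_4x_5$ in $\P^5$ is singular along nine lines. It is self-dual, since its dual is $\xi_0\xi_1\xi_2 = - \xi_3\xi_4\xi_5$.
\end{enumerate}

The search for self-dual surfaces goes back at least to Cayley~\cite{Cayley}. They are plentiful if singular curves are allowed; on the other hand, the standard examples with isolated singularities are the smooth quadric, (i) and (ii). Aluffi~\cite[\S3.2]{Aluffi} lists these three, derives a numerical condition on the singularities of any further example, and proves the bound $s \ge (n-3)/2$ for self-dual hypersurfaces. His condition does not bound the degree. (To the best of my recollection, the same list appears in a MathOverflow question which asks for further examples.) Catanese~\cite{Catanese} shows that a Kummer quartic is equal to its dual in suitable coordinates, and discusses other self-dual hypersurfaces. The singularities of $X'$ for smooth $X$ are studied in~\cite{DI}.

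\subsection{A summary of results} \label{section.summary}
Our main result is that the list (i)--(iv) is complete (Theorem~\ref{theorem.main}). In other words, if $X$ and $X'$ are both singular and do not appear in this list, then
\[ \dim \Sing X + \dim \Sing X' \ge n-2. \]
No assumption is made on the degree, the dimension, or the nature of the singularities.

In \S\ref{section.divisors} we compute the canonical class of $W$ from either side. This produces a divisor along which the Jacobian ideal of $X$ vanishes to a high order, and two local inequalities show that $X$ must be correspondingly singular along its image. In \S\ref{section.polar} the same singularities are bounded from above by the degree of $X'$. The two estimates are compared in \S\ref{section.numerical}. Four numerical types survive, and they are identified in \S\ref{section.pairs}.

Two consequences are drawn in \S\ref{section.selfdual}. Firstly, for $n \ge 3$, a hypersurface with isolated singularities which is not a cone has a normal dual iff it is a smooth quadric, the cubic surface (i), a Kummer quartic, or the Segre cubic. Hence the first three are the only self-dual hypersurfaces with isolated singularities for $n \ge 3$. Secondly, the exact form of Aluffi's bound is
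\[ \dim \Sing X \ge \left\lfloor \frac{n-1}{2} \right\rfloor \]
for all self-dual hypersurfaces of degree $\ge 3$ except (i), (ii) and (iv). This value is attained for every $n$.

\subsection{A note on the methods}
The comparison of canonical classes is modelled on the Noether--Fano inequality for Cremona transformations. The number $h_E$ below is the Mather discrepancy of~\cite{dFEI}. The relation between polar curves and limits of tangent hyperplanes belongs to the theory of L\^e and Teissier~\cite{LT}; we prove what is needed of it. Only two classification results are quoted, both classical: the uniqueness of the cubic surface with three $A_2$-points, and that of the cubic threefold with ten nodes. Nothing depends on machine computation.

\section{The exceptional divisors} \label{section.divisors}

Until the end of \S\ref{section.pairs}, the pair $X,X'$ is assumed to be extremal. Let
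\[ r = n-1-s = s'+2, \qquad r' = n-1-s' = s+2 \]
denote the codimensions of the singular loci in $X$ and $X'$. Then $r,r' \ge 2$ and $r+r' = n+1$. Both formulae of Lemma~\ref{lemma.polar} reach the index $r-1$, hence
\begin{equation} \delta_{r-1} = d \, (d-1)^{r-1} = d' \, (d'-1)^{r'-1}, \qquad \delta_r = d' \, (d'-1)^s.
\label{formula.middle} \end{equation}

\subsection{} \label{section.essential}
Let $E$ be a component of $Z$, with valuation $v$ and image $S = \pi(E)$. Choose an affine chart meeting $S$, with coordinates $x_1,\dots,x_n$. Let $f$ be the equation of $X$ in this chart, and $f_i$ its partial derivatives. Define
\[ a_E = v(I_S), \qquad z_E = \min_i \, v(f_i), \qquad
h_E = \min_i \, v(dx_1 \wedge \dots \wedge \widehat{dx_i} \wedge \dots \wedge dx_n). \]
Here $I_S$ is the ideal of $S$, and the last expression is the order of vanishing of a top form on $W$. These numbers do not depend on the chart, and $Z = \sum z_E \, E$.

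Consider the curve class $\gamma = H^s \cdot H'^{\,r-1}$, and let $c_E = E \cdot \gamma \ge 0$. We will say that $E$ is {\sl essential} if $c_E > 0$. In that case $S$ is an $s$-dimensional component of $\Sing X$. Moreover $\dim \pi'(E) \ge r-1 > s'$, hence
\begin{equation} \text{$\pi'$ is an isomorphism near a general point of $E$.} \label{fact.iso} \end{equation}
For a general $p \in S$, the fibre $E_p$ has pure dimension $r-1$. By~(\ref{fact.iso}), it is mapped birationally onto its image
\[ C_{E,p} = \pi'(E_p) \subseteq X' \cap p^\perp, \]
and the images coming from distinct divisors $E$ have no common component.

\begin{Proposition} \sl With the sums taken over essential divisors,
\begin{equation} \begin{aligned}
\sum z_E \, c_E & = \left[ \, (d-1)(d'-1)-1 \, \right] \delta_r, \\
\sum h_E \, c_E & = (n+1)(d'-2) \, \delta_r.
\end{aligned} \label{formula.sums} \end{equation}
\end{Proposition}
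\demo We have $H' \cdot \gamma = \delta_r$ and $H \cdot \gamma = (d'-1) \, \delta_r$, so the first formula follows from~(\ref{formula.Z}). The dualizing sheaf $\O_X(d-n-1)$ is locally generated by $dx_1 \wedge \dots \wedge \widehat{dx_i} \wedge \dots \wedge dx_n/f_i$. Hence
\[ K_W \sim (d-n-1) \, H + \sum \, (h_E - z_E) \, E, \]
where the sum is over all components of $Z$. Similarly $K_W - (d'-n-1) \, H'$ is equivalent to a divisor supported on $Z'$. The components of $Z'$ have intersection number zero with $\gamma$, since $r-1>s'$. Therefore
\[ \sum \, (h_E - z_E) \, c_E = \left[ \, (d'-n-1) - (d-n-1)(d'-1) \, \right] \delta_r. \]
Adding the first formula gives the second. \qed

\smallskip

The quotient of the two sums will be denoted by
\begin{equation} \rho = \frac{\sum z_E \, c_E}{\sum h_E \, c_E} = \frac{d \, (d'-2) + (d-d')}{(n+1)(d'-2)}.
\label{formula.rho} \end{equation}
Our next task is to bound $z_E/h_E$ from above.

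\subsection{Logarithmic forms} \label{section.log}
Fix an essential divisor $E$, and drop the subscript. Let $m$ denote the multiplicity of $X$, and $q$ the rank of the Hessian matrix of $f$, at a general point of $S$. Thus $m=2$ iff $q>0$. We have $q \le r+1$, since the tangent space to $S$ is in the kernel of the Hessian.

Let $A = \O_{W,E}$, with uniformizer $t$. Let $M$ be the free $A$-module of rank $n-1$ consisting of $1$-forms with a logarithmic pole along $E$. Notice that $dg \in t^{v(g)} M$ for all nonzero $g \in A$. If $N \subseteq M$ is the submodule generated by $dx_1,\dots,dx_n$, then
\begin{equation} M/N \simeq \bigoplus_{j=1}^{n-1} A/(t^{b_j}), \qquad \text{where} \quad \sum b_j = h+1.
\label{formula.b} \end{equation}
The image of $N$ in $M/t^kM$ needs exactly $\# \{j : b_j < k\}$ generators.

Near a general point of $S$, choose local parameters
\begin{equation} \sigma_1,\dots,\sigma_s, \; g_0,\dots,g_r \label{parameters} \end{equation}
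on $\P^n$ such that the $g_j$ generate $I_S$. Their differentials generate $N$, and $dg_j \in t^aM$. It follows that at least $r$ of the $b_j$ are $\ge a$. In particular $h \ge 1$.

\begin{Lemma} \sl We have $h \ge \min(q,r-1) \, z + a-1$.
\label{lemma.rank} \end{Lemma}
\demo Consider the map $A^n \lra M/t^zM$ which sends the $i$-th basis vector to $dx_i$. Its kernel contains the rows of the Hessian, because $df_i \in t^zM$. It also contains $\nu = t^{-z}(f_1,\dots,f_n)$, because $df=0$. If these vectors span a space of dimension $l$ modulo $t$, then the image needs at most $n-l$ generators. Hence at least $l-1$ of the $b_j$ are $\ge z$.

Of course $l \ge q$. We claim that $l=q+1$ if $q \le r-1$. Indeed, the value of $\nu$ at a general point $w \in E_p$ is the conormal vector of the hyperplane $\pi'(w)$. These hyperplanes move in a family of dimension $r-1$, whereas the projectivized row space of the Hessian at $p$ has dimension $q-1 \le r-2$.

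Thus at least $k=\min(q,r-1)$ of the $b_j$ are $\ge z$, and $h+1 \ge k \, z + (r-k) \, a$. \qed

\subsection{} The next estimate is needed when $q=0$. The idea is that $z$ is the sum of the orders of contact between one sheet of $X$ and the remaining $m-1$. Two sheets which are very close have nearly the same tangent hyperplanes, and this is restricted by~(\ref{fact.iso}).

\begin{Lemma} \sl We have $z \le (m-1) \, h - (m-2)(a-1)$.
\label{lemma.mult} \end{Lemma}
\demo Choose general affine coordinates $y_1,\dots,y_{n-1},x$. We may then assume that $f$ is monic of degree $d$ in $x$, that $v(f_x)=z$, and that the line in the $x$-direction through a general point of $S$ meets $X$ there with multiplicity $m$. Let $K = \complex(X)$ and $K_0 = \complex(y_1,\dots,y_{n-1})$. Extend $v$ to an algebraic closure $\Omega$ of the completion $\widehat K$. Then
\begin{equation} z = v(f_x) = \sum_\theta \, v(x - \theta x), \label{formula.different} \end{equation}
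where $\theta$ runs over the $K_0$-imbeddings $K \lra \Omega$ other than the inclusion. All the terms are nonnegative. Reducing $f$ modulo $t$, we see that exactly $m-1$ of them are positive.

Extend the derivations $\partial_j = \partial/\partial y_j$ to the algebraic closure of $K_0$, and write
\[ \xi_j = \partial_j x = - f_{y_j}/f_x, \qquad \xi_0 = x - \sum y_j \, \xi_j. \]
These elements lie in $A$, and they are affine coordinates of the tangent hyperplane. By~(\ref{fact.iso}), the ring $A$ is a localization of $\complex[\xi_0,\dots,\xi_{n-1}]$.

Since $dx = \sum \xi_j \, dy_j$, the $dy_j$ form a basis of $N$. Let $b = \max b_j$. Then $t^bM \subseteq N$, so the derivation $t^b \, \partial_j$ takes $M$ into $A$. A finite extension of discretely valued fields of residue characteristic zero is tame, hence a basis of logarithmic forms remains one after such an extension. It follows that
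\begin{equation} v(\partial_j u) \ge v(u) - b \quad \text{for all $u \in \Omega$ algebraic over $K$.}
\label{formula.derivative} \end{equation}

Let $e$ be the ramification index of $v$ over $K_0$.

\smallskip

\noindent Claim: At most $e-1$ terms in~(\ref{formula.different}) exceed $b$, and none exceeds $b+1$.

\smallskip

Suppose that $v(x-\theta x) = b+\epsilon$, with $\epsilon>0$. Since $\theta$ commutes with the $\partial_j$, formula~(\ref{formula.derivative}) gives $v(\xi_j - \theta \xi_j) \ge \epsilon$ for $0 \le j \le n-1$. By the description of $A$ as a localization,
\begin{equation} v(g - \theta g) \ge \epsilon \quad \text{for all $g \in A$.} \label{formula.close} \end{equation}
Hence $v \circ \theta$ is zero on the units of $A$ and positive on $t$, i.e., it is a multiple of $v$. The two agree on $K_0$, so they are equal. Thus $\theta$ extends to a $\widehat K_0$-imbedding of $\widehat K$, which by~(\ref{formula.close}) induces the identity on the residue field. It therefore fixes the maximal unramified extension $K_1$ of $\widehat K_0$ in $\widehat K$.

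We may write $\widehat K = K_1(t_1)$, where $t_1$ is a uniformizer such that $t_1^e \in K_1$. Then $\theta t_1 = \zeta \, t_1$ for an $e$-th root of unity $\zeta \neq 1$, which determines $\theta$. Moreover $v(t - \theta t)=1$, so that $\epsilon \le 1$. This proves the claim, and hence
\[ z \le (m-1) \, b + e-1. \]

Finally let $S_0 \subseteq \complex^{n-1}$ be the projection of $S$, and $a_0 = v(I_{S_0})$. Then $a_0 \ge a$. Also $a_0 \ge e$, since $a_0$ is a positive value of $v$ on $K_0$. Since $\dim S_0 = s$ and the $dy_j$ generate $N$, the argument of \S\ref{section.log} applied to $S_0$ shows that at least $r$ of the $b_j$ are $\ge a_0$. As $r \ge 2$, we get $h+1 \ge b+a_0$. Altogether,
\[ z \le (m-1)(h+1-a_0) + a_0-1 = (m-1) \, h - (m-2)(a_0-1), \]
which implies the lemma. \qed

\section{The polar curve} \label{section.polar}

\subsection{} Let $S$ be an $s$-dimensional component of $\Sing X$, with $m,q$ as above. A general linear space $\Lambda$ of codimension $s$ meets $\Sing X$ in a finite set, and meets $S$ transversally at general points. Let $p$ be one of these, and define
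\begin{equation} P = \sum_E \, a_E \, \deg C_{E,p}, \label{formula.P} \end{equation}
where the sum is over the essential divisors with $\pi(E)=S$. Notice that $c_E = \deg S \cdot \deg C_{E,p}$.

\begin{Lemma} \sl We have $P \ge m \, (m-1)^{r-1}$. If $m=2$ and $q \le r-1$, then $P \ge 3 \cdot 2^{\,r-1-q}$.
\label{lemma.lower} \end{Lemma}
\demo Let $\Gamma \subseteq W$ be the intersection of $\pi^{-1}(\Lambda)$ with the pullbacks of $r-1$ general hyperplanes under $\pi'$. By Bertini's theorem it is a smooth curve of class $\gamma$. It meets the support of $Z$ transversally, and only at general points of essential divisors.

Let $\Gamma_0 \subseteq \Lambda \simeq \P^{r+1}$ be the scheme defined by $F$ and the corresponding $r-1$ linear combinations of its partial derivatives (the {\sl polars}). Away from the finite set $\Lambda \cap \Sing X$, it is isomorphic to $\Gamma \setminus Z$. Hence $\Gamma_0$ is a reduced complete intersection curve with normalization $\Gamma$. Each $E$ in~(\ref{formula.P}) accounts for $\deg C_{E,p}$ branches at $p$, and each of these has multiplicity $a_E$. Thus $P$ is the multiplicity of $\Gamma_0$ at $p$.

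The multiplicity of a complete intersection is at least the product of the orders of its equations (see~\cite[\S12.4]{Fulton}). This gives the first inequality.

Now let $m=2$ and $q \le r-1$. The derivatives of the quadratic part of $f|_\Lambda$ at $p$ span a space $U$ of dimension $q$. The linear parts of the polars span a subspace of $U$, say of dimension $k$. After taking linear combinations, $r-1-k$ of the polars have order $\ge 2$. If $k<q$, this gives $P \ge 2 \cdot 2^{\,r-q}$. If $k=q$, then the quadratic part lies in the ideal generated by the linear parts, so $f$ can be replaced by an equation of order $\ge 3$. This gives $P \ge 3 \cdot 2^{\,r-1-q}$. \qed

\subsection{} Let $T_pS$ denote the projective tangent space, and $L = (T_pS)^\perp \simeq \P^r$. Intersection with $\Lambda$ identifies $L$ with the space of hyperplanes of $\Lambda$ through $p$.

\begin{Lemma} \sl Each $C_{E,p}$ is a hypersurface in $L$, along which $F'|_L$ vanishes to order at least $a_E+1$. Moreover $P \le d'-1$. If $s=0$, then
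\begin{equation} \sum_E \, (a_E+1) \, \deg C_{E,p} \le d'. \label{formula.trope} \end{equation}
\label{lemma.upper} \end{Lemma}
\demo Let $w$ be a general point of a component of $E_p$. Choose the parameters~(\ref{parameters}) so as to vanish at $p$, and let $t$ be a local equation of $E$ at $w$. Then $\sigma_1,\dots,\sigma_s,t$ are part of a coordinate system at $w$. The scheme-theoretic fibre $\Phi = \pi^{-1}(p)$ is given near $w$ by
\[ \sigma_1 = \dots = \sigma_s = t^a = 0, \qquad (a = a_E). \]

Write the conormal vector of the variable tangent hyperplane as
\[ t^{-z} \, df = \sum \alpha_i \, d\sigma_i + \sum \beta_j \, dg_j, \]
where $\alpha_i,\beta_j$ are regular at $w$. As a form on $W$ this is zero. The $d\sigma_i$ are part of a basis of logarithmic forms, and the $dg_j$ are divisible by $t^a$ as logarithmic forms. Hence $t^a$ divides each $\alpha_i$, i.e., the $\alpha_i$ vanish on $\Phi$. If we identify $W$ with $X'$ near $w$, this says that $\Phi$ is a subscheme of $L$. In particular the component $C$ of $C_{E,p}$ through $w$ is a hypersurface in $L$.

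Choose coordinates such that $p = [1,0,\dots,0]$, with dual coordinates $\xi_0,\dots,\xi_n$, and write $F'_i = \partial F'/\partial \xi_i$. Near $w$ the map $\pi$ is the Gauss map of $X'$, so $\Phi$ is defined by $F',F'_1,\dots,F'_n$. Since $\xi_0$ vanishes on $L$, Euler's formula allows us to omit $F'$ after restricting to $L$. Therefore
\[ \text{length} \; \O_{L,C}/(F'_1,\dots,F'_n) = a. \]
Thus the forms $F'_1|_L,\dots,F'_n|_L$ are not all zero, and each vanishes to order $\ge a_E$ along every $C_{E,p}$. They have degree $d'-1$, hence $P \le d'-1$.

The derivatives of $F'|_L$ are linear combinations of these forms, so $F'|_L$ vanishes to order $\ge a_E+1$ along $C_{E,p}$. If $s=0$, then $L$ is a hyperplane and $F'|_L \neq 0$, which gives~(\ref{formula.trope}). \qed

\begin{Lemma} \sl Assume $q \ge r$. Then there is a single essential divisor $E$ over $S$.
\begin{enumerate}
\item If $q=r+1$, then $C_{E,p}$ is the smooth quadric dual to the tangent cone of $X \cap \Lambda$ at $p$. The Jacobian ideal equals $I_S$ near $p$, so that $z_E = a_E$.
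\item If $q=r$, then $C_{E,p}$ is a hyperplane in $L$.
\end{enumerate}
\label{lemma.Ak} \end{Lemma}
\demo Essential divisors over $S$ exist, since $P>0$. No component of $\pi^{-1}(\Lambda)$ lies in $Z$, so every point of $C_{E,p}$ is a limit of tangent hyperplanes of $X \cap \Lambda$. The latter has an isolated singularity of corank $\le 1$ at $p$. In suitable analytic coordinates its equation is
\[ x_0^{k+1} + x_1^2 + \dots + x_r^2 = 0. \]
If $q=r+1$, then $k=1$, and the limits lie on the dual quadric. If $q=r$, then $k \ge 2$. In that case $x_0^k$ is negligible in comparison with $|x_1| + \dots + |x_r|$ on the hypersurface, so that all the limits contain the $x_0$-direction.

In either case the limits lie on an irreducible hypersurface of $L$, which must coincide with every $C_{E,p}$. Hence $E$ is unique. Finally, if $q=r+1$, then the $f_i \in I_S$ have $r+1$ independent differentials at $p$, and so they generate $I_S$. \qed

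\section{The degrees} \label{section.numerical}

\begin{Theorem} \sl Up to projective equivalence and an interchange of $X$ with $X'$, the extremal pairs are exactly those listed in \S\ref{section.examples}.
\label{theorem.main} \end{Theorem}

The main step is the following proposition. The theorem will be deduced from it in \S\ref{section.pairs}.

\begin{Proposition} \sl If the pair is extremal and $r \le r'$, then $(d,d',r,r')$ is one of
\[ (3,3,2,2), \quad (4,4,2,2), \quad (4,3,2,3), \quad (3,3,3,3). \]
\label{prop.numerical} \end{Proposition}

\subsection{} Let $\tau = r'/r \ge 1$. Formula~(\ref{formula.middle}) implies that $d \ge d'$ and $d^r > (d'-1)^{r'}$. By~(\ref{formula.rho}), there is an essential divisor $E$ such that
\begin{equation} \frac{z_E}{h_E} \ge \rho \ge \frac{d}{n+1} = \frac{d}{r \, (1+\tau)}. \label{ineq.noether} \end{equation}
Fix this divisor, and let $m,q,P$ refer to $S=\pi(E)$. We know that $2 \le P \le d'-1$. Since $\log P > 1/2$,
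\begin{equation} d > (d'-1)^\tau \ge P^{\tau} \ge \frac{1+\tau}{2} \, P, \label{ineq.d} \end{equation}
and therefore
\begin{equation} \frac{z_E}{h_E} > \frac{P}{2 \, r}. \label{ineq.main} \end{equation}
There are three cases.

\smallskip

\noindent {\sl Case 1: $m=2$ and $q \le r-2$.} Let $k = r-q \ge 2$. Lemma~\ref{lemma.rank} gives $z_E/h_E \le 1/q$, and Lemma~\ref{lemma.lower} gives $P \ge 3 \cdot 2^{k-1} \ge 3k$. Hence~(\ref{ineq.main}) implies $3qk < 2(q+k)$. This is impossible, because
\[ 3qk - 2(q+k) = (q-1)(3k-2) + (k-2) \ge 0. \]

\noindent {\sl Case 2: $m=2$ and $q \ge r-1$.} Now $z_E/h_E \le 1/(r-1)$. By~(\ref{ineq.noether}) and~(\ref{ineq.d}),
\begin{equation} 2^\tau < d \le \frac{r}{r-1} \, (1+\tau) \le 2 \, (1+\tau). \label{ineq.case2} \end{equation}
Hence $\tau<3$ and $d \le 7$. If $d=d'$, then $r=r'$ by~(\ref{formula.middle}), and~(\ref{ineq.case2}) leaves only $(d,r) = (3,2),(4,2),(3,3)$.

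Assume $d>d'$. By~(\ref{formula.middle}), the integers $d(d-1)$ and $d'(d'-1)$ have the same prime divisors. Amongst $6,12,20,30,42$, this is true only of $6$ and $12$. Hence $(d,d')=(4,3)$, and then $4 \cdot 3^{r-1} = 3 \cdot 2^{r'-1}$ gives $(r,r')=(2,3)$.

\smallskip

\noindent {\sl Case 3: $m \ge 3$.} Lemma~\ref{lemma.mult} gives $z_E/h_E \le m-1$. By~(\ref{ineq.main}) and Lemma~\ref{lemma.lower},
\[ m \, (m-1)^{r-2} < 2 \, r. \]
Since $3 \cdot 2^{r-2} \ge 2r$ for $r \ge 3$, we must have $r=2$ and $m=3$. Then $P \ge 6$, so~(\ref{ineq.noether}) and~(\ref{ineq.d}) give
\[ 6^{\,r'/2} < d \le 2 \, (2+r'). \]
This forces $r'=2$. Thus $X,X'$ are surfaces in $\P^3$, and $d=d'$ equals $7$ or $8$. It remains to exclude these two degrees.

\subsection{Octics} Assume $d=8$, so that $\rho=2$. At every singular point we have $m(m-1) \le P \le 7$, i.e., $m \le 3$. By Lemma~\ref{lemma.mult}, every essential divisor satisfies $z \le 2h$, and equality is possible only if $m=3$ and $a=1$. By~(\ref{formula.rho}), equality must hold for all of them. But then the left hand side of~(\ref{formula.trope}) equals $2P \ge 12$, a contradiction.

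\subsection{Septimics} Assume $d=7$, so that $\rho = 7/4$. Let $E$ be the divisor chosen in~(\ref{ineq.noether}), lying over a triple point $p$. Since $P \ge 6$, inequality~(\ref{formula.trope}) shows that $E$ is the only essential divisor over $p$, that $C = C_{E,p}$ is a line, and that $a_E = P = 6$. Hence we can choose coordinates $w,u,y_0,y_1$ on the dual space such that $p^\perp = \{w=0\}$ and
\[ F' = w \, G + u^7. \]
The zeros of the binary sextic $g = G(0,0,y_0,y_1)$ are the singular points of $X'$ on $C$. In particular $g \neq 0$.

Near any other point of $C$, we have $w=-u^7/G$ on $X'$, and $u$ is a local equation of $E$. In affine coordinates centred at $p$, the map $\pi$ is given there by
\begin{equation} \begin{aligned}
x_1 & = F'_u/F'_w = 7 \, u^6/g + O(u^7), \\
x_2 & = F'_{y_0}/F'_w = - u^7 \, g_{y_0}/g^2 + O(u^8), \\
x_3 & = F'_{y_1}/F'_w = - u^7 \, g_{y_1}/g^2 + O(u^8).
\end{aligned} \label{formula.septimic} \end{equation}

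\noindent Claim: The form $g$ is not a sixth power.

\smallskip

Let $T$ be the tangent cone of $X$ at $p$. It is reduced. Otherwise the initial forms of $f$ and of a general polar would have a common factor, and the multiplicity $P$ of the polar curve would exceed $3 \cdot 2$.

Let $\ell$ be a generator of $T$ along which $T$ is smooth. The blow-up of $X$ at $p$ is smooth at the corresponding point, so there is an arc in $X$ tangent to $\ell$. The tangent planes of $X$ along this arc tend to the tangent plane $\eta$ of $T$ along $\ell$. Thus $\eta \in X' \cap p^\perp = C$. If $g(\eta) \neq 0$, then~(\ref{formula.septimic}) shows that $\ell$ is the $x_1$-axis. Hence every other such $\ell$ gives a zero of $g$. A reduced plane cubic has at least two distinct tangent lines at smooth points different from a given one. So $g$ has at least two distinct zeros, which proves the claim.

\smallskip

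Now set $y_1=1$, and let a dot denote differentiation with respect to $y=y_0$. From~(\ref{formula.septimic}),
\[ dx_1 \wedge dx_2 = \left( \frac{7 \, (5 \, \dot g^2 - 6 \, g \, \ddot g)}{g^4} \, u^{12} + O(u^{13}) \right) du \wedge dy. \]
The numerator is a multiple of the Hessian of the sextic. It vanishes identically only if $g^{1/6}$ has second derivative zero, which is excluded by the claim. Hence $h_E \le 12$. But now Lemma~\ref{lemma.mult} gives
\[ \frac{z_E}{h_E} \le 2 - \frac{5}{h_E} \le \frac{19}{12} < \frac{7}{4}, \]
contrary to the choice of $E$. This completes the proof of Proposition~\ref{prop.numerical}. \qed

\section{The extremal pairs} \label{section.pairs}

\subsection{} Let $(d,d',r,r')=(3,3,2,2)$. At each singular point $P=2$, hence $m=2$ and $q \ge 2$ by Lemma~\ref{lemma.lower}. Thus the singularities of $X$ are of types $A_{k_i}$. By Lemma~\ref{lemma.Ak}, a node would contribute at least $4$ to the left hand side of~(\ref{formula.trope}), so all $k_i \ge 2$.

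The Pl\"ucker--Teissier formula for the class (see~\cite[\S3.1]{Aluffi}) reads
\[ 3 = 12 - \sum \, (k_i+1). \]
Moreover $\sum k_i \le 6$, since the minimal resolution of $X$ has Picard number $7$. Hence there are exactly three singular points, all of type $A_2$. A cubic surface with these singularities is projectively equivalent to $x_0^3 = x_1x_2x_3$ (see~\cite{BW} or~\cite[\S9.2]{Dolgachev}).

\subsection{} \label{section.nodes}
The remaining three cases can be treated together. After interchanging $X$ and $X'$ in the case $(4,3,2,3)$, formulae~(\ref{formula.sums}) and~(\ref{formula.rho}) give the following table.
\[ \begin{array}{ccccc|cc}
n & d & d' & r & s & \rho & \sum z_E \, c_E \\ \hline
3 & 4 & 4 & 2 & 0 & 1 & 32 \\
4 & 3 & 4 & 3 & 0 & 1/2 & 20 \\
5 & 3 & 3 & 3 & 1 & 1/2 & 18
\end{array} \]
Notice that $\rho = 1/(r-1)$ in each row.

For every $s$-dimensional component $S$ of $\Sing X$ we have $P \le 3$, hence $m=2$ and $q \ge r-1$. By Lemma~\ref{lemma.rank},
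\[ h_E \ge (r-1) \, z_E + a_E - 1 \]
for every essential divisor. The value of $\rho$ now forces $a_E=1$ throughout. It follows that $P=2$: by~(\ref{formula.trope}) in the first two rows, and because $P \le d'-1$ in the third. Hence $q \ge r$ by Lemma~\ref{lemma.lower}. If $q=r$, then Lemma~\ref{lemma.Ak} would give $P=1$.

Thus $q=r+1$, and $S$ contributes $z_E \, c_E = 2 \deg S$ to the last column. In the first row $X$ is a quartic surface with sixteen nodes, i.e., a Kummer quartic. In the second it is a cubic threefold with ten nodes, and every such cubic is projectively equivalent to the Segre cubic (see~\cite[\S9.4]{Dolgachev} or~\cite[\S IV.1]{HS}).

\subsection{The cubic fourfold} In the third row, \S\ref{section.nodes} applies to $X$ as well as to $X'$. For each of them, the one-dimensional part of the singular scheme is generically reduced and of degree $9$.

Let $S$ be a curve in $\Sing X$, and $p \in S$ a general point. The cubic form $F'|_L$ vanishes doubly along the quadric $C_{E,p}$, hence it is zero. That is to say, $X'$ contains the $3$-space $L = (T_pS)^\perp$. If $S$ were not a line, then these spaces would sweep out $X'$. The tangent hyperplane to $X'$ at a general point would then contain one of them, so by biduality $X$ would lie in the tangent surface of $S$. This is absurd. Hence the singular curves of $X$ are nine lines, and likewise for $X'$.

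Choose coordinates $y_0,y_1,x_1,\dots,x_4$ such that $S = \{x=0\}$, with dual coordinates $\eta_0,\eta_1,\xi_1,\dots,\xi_4$. Then $L = \{\eta=0\}$, and we may write
\[ \begin{aligned}
F & = y_0 \, Q_0(x) + y_1 \, Q_1(x) + G(x), \\
F' & \equiv \eta_0 \, R_0(\xi) + \eta_1 \, R_1(\xi) \mod (\eta_0,\eta_1)^2,
\end{aligned} \]
where the $Q_i,R_i$ are quadratic forms. The singular scheme of $X'$ meets $L$ in the scheme $\{R_0=R_1=0\}$. The latter is therefore a generically reduced curve of degree $4$, consisting of four lines.

The Gauss map of $X'$ is given on $L$ by $[R_0,R_1]$. Hence, for a general $p=[y_0,y_1] \in S$, the smooth quadric $C_{E,p}$ has equation $y_1R_0 - y_0R_1=0$. The four lines make up a divisor of type $(2,2)$ on it, i.e., a skew quadrilateral. After a change of variables, the pencil $\langle R_0,R_1 \rangle$ is therefore $\langle \xi_1\xi_2,\xi_3\xi_4 \rangle$. The dual of $C_{E,p}$ is the quadric $y_0Q_0+y_1Q_1=0$, and it follows that $\langle Q_0,Q_1 \rangle = \langle x_1x_2,x_3x_4 \rangle$. Thus we may assume
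\[ F = y_0 \, x_1x_2 - y_1 \, x_3x_4 + G(x). \]

A singular point of $X$ outside $S$ satisfies $x_1x_2=x_3x_4=G(x)=0$, and
\[ (y_0 \, x_2, \; y_0 \, x_1, \; -y_1 \, x_4, \; -y_1 \, x_3) = - \nabla G(x). \]
Hence the projection from $S$ takes each of the other eight singular lines onto a side or a vertex of the quadrilateral $x_1x_2=x_3x_4=0$. If $x$ is not a vertex, then the last equation determines $y_0$ and $y_1$; if it is a vertex, then it determines one of them. So there is at most one singular line over each side, and at most one over each vertex.

All eight possibilities must occur, and hence $G$ vanishes on all four sides. Then $G$ lies in the radical ideal $(x_1x_2,x_3x_4)$. It can be removed by adding linear forms in $x$ to $y_0$ and $y_1$, which leaves the Perazzo cubic. Theorem~\ref{theorem.main} is proved. \qed

\section{Self-dual hypersurfaces} \label{section.selfdual}

\subsection{Isolated singularities} In the next statement the dual is not assumed to be a hypersurface.

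\begin{Corollary} \sl Let $n \ge 3$, and let $X \subseteq \P^n$ be a hypersurface of degree $d \ge 2$ with at most isolated singularities which is not a cone. Then $X'$ is a hypersurface, and its degree satisfies
\[ d' \, (d'-1) \ge d \, (d-1)^{n-2}. \]
Moreover the following are equivalent:
\begin{enumerate}
\item equality holds;
\item $X'$ is normal;
\item $X$ is a smooth quadric, the cubic surface $x_0^3=x_1x_2x_3$, a Kummer quartic, or the Segre cubic.
\end{enumerate}
\label{corollary.isolated} \end{Corollary}
\demo The case $d=2$ is clear, so let $d \ge 3$. If $X'$ were not a hypersurface, then a general tangent hyperplane would touch $X$ along a linear space of positive dimension. The partial derivatives of $F$ are proportional on this space, so it meets $\Sing X$. Then all tangent hyperplanes would pass through one singular point, and $X$ would be a cone.

By Lemma~\ref{lemma.polar} and~(\ref{formula.Z}),
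\[ d' \, (d'-1) - d \, (d-1)^{n-2} = (d'-1) \, \delta_{n-1} - \delta_{n-2} = Z' \cdot H'^{\,n-2} \ge 0. \]
This number is zero iff no component of $Z'$ is mapped onto a divisor of $X'$, i.e., iff $s' \le n-3$. By Serre's criterion this means that $X'$ is normal. Since $s \le 0$, it also means that the pair is extremal. Now use Theorem~\ref{theorem.main}. \qed

\smallskip

For $n=3$, the corollary lists the normal surfaces whose class is equal to their degree. A cone is never self-dual, because its dual is not a hypersurface. Hence we get the following:

\begin{Corollary} \sl For $n \ge 3$, the self-dual hypersurfaces in $\P^n$ with at most isolated singularities are the smooth quadrics, the cubic surface $x_0^3=x_1x_2x_3$, and the Kummer quartics. \qed
\end{Corollary}

\subsection{} It remains to see how small the singular locus of a self-dual hypersurface can be for a given $n$. The examples come from the standard description of the dual of a graph by the Legendre transform.

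Let $k \ge 1$ and $d \ge 3$, and let $X \subseteq \P^{2k+1}$ be the closure of the graph
\[ x_0 = \sum_{i=1}^k \, (u_i \, v_i + u_i^d). \]
Its tangent hyperplane at a point $(u,v)$ has slopes $\alpha_i = v_i + d \, u_i^{d-1}$ and $\beta_i = u_i$. The negative of its constant term is
\[ \sum \, (\alpha_i \, u_i + \beta_i \, v_i) - x_0 = \sum \, (\alpha_i \, \beta_i - \beta_i^d). \]
Hence $X'$ is the closure of the graph of the last expression. The substitution $(\alpha,\beta) \lra (\omega^{-1} \alpha, \omega \, \beta)$ with $\omega^d=-1$ shows that $X$ is self-dual. Its homogeneous equation is
\[ x_0 \, w^{d-1} = w^{d-2} \sum u_i \, v_i + \sum u_i^d, \]
and its singular locus is the linear space $\{w=u=0\} \simeq \P^k$.

Now let $d=3$, and add the term $y^2/2$ in a new variable $y$. This term is its own Legendre transform, so we get a self-dual cubic
\[ x_0 \, w^2 = w \left( \frac{y^2}{2} + \sum u_i \, v_i \right) + \sum u_i^3 \]
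in $\P^{2k+2}$. Its singular locus is $\{w=u=y=0\} \simeq \P^k$. For $n=2$ we may take the cuspidal cubic.

On the other hand, a self-dual hypersurface of degree $\ge 3$ is singular by Lemma~\ref{lemma.polar}, and it satisfies $2s \ge n-2$ unless it is extremal. Together with Theorem~\ref{theorem.main}, this proves the following:

\begin{Theorem} \sl Let $X \subseteq \P^n$ be a self-dual hypersurface of degree at least $3$. Then
\[ \dim \Sing X \ge \left\lfloor \frac{n-1}{2} \right\rfloor, \]
unless $X$ is the cubic surface $x_0^3=x_1x_2x_3$, a Kummer quartic, or the Perazzo cubic. The bound is attained for every $n \ge 2$; if $n$ is odd, it is attained in every degree $d \ge 3$. \qed
\end{Theorem}

In particular, there are normal self-dual hypersurfaces of every degree $d \ge 3$ in $\P^5$, whereas in $\P^3$ their degree is at most four.

\end{document}
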